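\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}

\title{Asymptotic Optimality of Locally Optimal Quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every local minimum of the normalized second moment among
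$d$-dimensional lattices has value $(1+o(1))/(2\pi e)$ as $d\to\infty$.
Every locally optimal lattice is therefore asymptotically as good as the
best quantizer of any kind. The proof combines the second variation with
a monotonicity identity for Delaunay simplices. These force a typical
simplex of each fixed dimension to be almost regular, and regularity
determines the volume of the Voronoi cell.
We also prove a counterpart for unstructured codebooks. For a Gaussian
source, every local minimum of the mean squared error with at most
exponentially many codewords asymptotically attains Shannon's
rate--distortion function when its output is entropy coded.
\end{abstract}
\maketitle

\section{Introduction}

Quantizers are designed by local search. One starts from a lattice or a
codebook and moves it until the mean squared error stops decreasing.
The error is not convex, and its global minimum is known only in a few
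small cases. The basic question about this procedure is how much can be
lost by stopping at a local minimum. We show that in high dimension the
loss vanishes.

Let $L\subset\R^d$ be a full-rank lattice with Voronoi cell $V$.
Its normalized second moment is
\[
 G(L)=\frac1{d\,|V|^{1+2/d}}\int_V|x|^2\,dx .
\]
Comparison with a ball gives $G(L)>1/(2\pi e)$, and the same bound holds
for quantizers that are not lattices \cite{Zad82}. We call $L$
\emph{locally optimal} if $G(AL)\ge G(L)$ for every linear map $A$
sufficiently close to the identity.

\subsection{Locally optimal lattices}

\begin{theoremA}
For every $\varepsilon>0$ there is $d_0$ such that every locally optimal
lattice of dimension $d\ge d_0$ satisfies
\[
 \frac1{2\pi e}<G(L)\le\frac{1+\varepsilon}{2\pi e}.
\]
\end{theoremA}

The optimal lattice is known for $d\le4$. Barnes and Sloane settled
dimension three \cite{BS83}, and Liu recently settled dimension four
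\cite{Liu26}, where local optimality of $D_4$ was known earlier; see
\cite{Zim17}. Liu's passage from a local to a global statement uses the
classification of Voronoi types, whose number grows too fast for the
method to reach high dimensions. There the best lattices were already
known to satisfy $G\to1/(2\pi e)$ \cite{ZF96}, and Ordentlich obtained
precise estimates for random lattices \cite{Ord25}. These results say
nothing about an individual local minimum. Zamir and Feder proved that
an optimal lattice has an isotropic Voronoi cell \cite{ZF96}. Agrell and
Allen extended this to local minima and showed that product lattices can
be improved \cite{AA23}. Isotropy alone does not suffice: the cell of
$\mathbb Z^d$ is isotropic and $G(\mathbb Z^d)=1/12$.

The analogous statements for packing and covering are false. The root
lattices $A_d$ and $D_d$ are locally optimal packings, and $A_d^*$ is a
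locally optimal covering. In high dimension all three are worse than the
best lattices by at least an exponential factor \cite{CS99,Sch09}.

For Theorem~A, let $M$ be the mean of $|x|^2$ over $V$. The trace of the
second variation shows that the facet vectors of a local minimum have
mean squared length at least $2M$. We extend this average to the
Delaunay simplices of each dimension $k$ and show that the mean squared
edge length increases with $k$. At $k=\lfloor\sqrt d\rfloor$ it is at
most $(2+o(1))M$, so all the increments are small. This forces a typical
simplex of fixed dimension to be almost regular. The uniform measure on
$V$ then satisfies an approximate Gaussian integration by parts formula,
and Stam's inequality gives the volume of $V$.
Section~\ref{sec:lattice} contains the proof.

\subsection{Locally optimal codebooks}

Let $X$ be a standard Gaussian vector in $\R^d$. A codebook is a finite
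set $\mathcal C\subset\R^d$. Write $Q(X)$ for the codeword nearest to
$X$, and put
\[
 D=\frac1d\,\E|X-Q(X)|^2 .
\]
The codebook is \emph{locally optimal} if no sufficiently small
displacement of its codewords decreases $D$. Let $H$ denote Shannon
entropy.

\begin{theoremB}
For all $R,\varepsilon>0$ there is $d_0$ such that, for $d\ge d_0$,
every locally optimal codebook with at most $e^{Rd}$ codewords satisfies
\[
 \frac12\log\frac1D\le\frac1d\,H(Q(X))\le\frac12\log\frac1D+\varepsilon .
\]
\end{theoremB}

The first inequality is Shannon's converse and holds for every
quantizer. The second is the new assertion. The design methods of Lloyd
\cite{Llo82} and of Linde, Buzo, and Gray \cite{LBG80} search for local
minima of $D$, and Gray and Karnin showed that these need not be global
\cite{GK82}. The proof of Theorem~B is independent of Theorem~A and
occupies Section~\ref{sec:gauss}. Stability under moving one codeword
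bounds the total area of the cell boundaries from above. The multi-bubble
theorem of Milman and Neeman \cite{MN22}, applied at a small scale,
bounds the same area from below in terms of the rate.

\subsection{Consequences for quantizer design}

Agrell and Eriksson \cite{AE98} and Agrell, Pook-Kolb, and Allen
\cite{APA25} search for lattices by stochastic gradient descent.
Theorem~A shows that, in high dimension, no poor local minimum can trap
such a search. Nor are there barriers to cross. On lattices of covolume
one, the sublevel sets of $G$ are relatively compact, by
\eqref{eq:radius} below and Mahler's criterion. Each component of an
open sublevel set therefore contains a local minimum. Thus, for any
$\delta>0$, every lattice $L$ of dimension $d\ge d_0$ can be deformed
into one with $G\le(1+\varepsilon)/(2\pi e)$ along a path on which
$G<G(L)+\delta$.

Theorem~B concerns entropy, since a local minimum might contain many
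rarely used codewords. Theorem~\ref{thm:gauss} shows that this is the
only possible waste. Keep the codewords of probability at least
$D^{d/2}e^{-\varepsilon d}$ and add the origin. The resulting codebook
has at most $D^{-d/2}e^{\varepsilon d}+1$ words and distortion at most
$D+o(1)$.

Both theorems are asymptotic, and we give no rate of convergence. They
do not identify the optimum in any fixed dimension. They concern local
minima and do not extend to all stationary points.

\subsection{Further background}

Products of the volumes of dual Delaunay and Voronoi faces were studied
by Edelsbrunner and Nikitenko, who computed their total mass
\cite[Corollary~5.1]{EN20}. They are the Hessian measures of a piecewise
linear convex function, and Lemma~\ref{lem:transfer} is a polyhedral
form of Reilly's divergence identities \cite{Rei73}. The use of two tied
error vectors in Section~\ref{sec:stein} follows the idea of Stein's
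exchangeable pairs \cite{Ste86}. Regev and Stephens-Davidowitz used
first variations of Voronoi cells to bound functionals at their local
extrema \cite{RS24}. The boundary terms in the second variation of a
codebook appear in Pollard's work \cite{Pol82}.

\subsection{Notation}

The volume of a polytope in its own dimension is $|\cdot|$, and $\av_S$
is the mean over $S$. Logarithms are natural. The letter $C$ denotes an
absolute constant, subscripts indicate other dependence, and $o(1)$
refers to $d\to\infty$. The vector $Z$ is standard Gaussian and
independent of $X$.

We write $h$ for differential entropy, $\mathcal N=e^{2h/d}/(2\pi e)$ for
entropy power, and $J$ for Fisher information. We use the following
standard facts \cite{DCT91}:
\begin{equation}\label{eq:info}
 \mathcal N(Y)J(Y)\ge d,\qquad
 \frac{d}{d\tau}h(X+\sqrt\tau Z)=\frac12J(X+\sqrt\tau Z),\qquad
 \mathcal N(X+\sqrt\tau Z)\ge\mathcal N(X)+\tau .
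\end{equation}
These are Stam's inequality, de Bruijn's identity, and the entropy power
inequality.

\section{Locally optimal lattice quantizers}\label{sec:lattice}

\begin{theorem}\label{thm:lattice}
Along any sequence of locally optimal lattices whose dimensions tend to
infinity, $G(L)\to1/(2\pi e)$.
\end{theorem}

Throughout this section $X$ is uniform on $V$ and $M=\E|X|^2$.

\subsection{The second variation}

Let $v$ range over the facet vectors of $L$. The facet $F_v$ lies in
$v/2+v^\perp$ and is symmetric about $v/2$. The pyramid over it has
volume $|v||F_v|/(2d)$. With these volumes as weights, the mean squared
length of a facet vector is
\[
 \ell(L)=\frac1{2d\,|V|}\sum_v|v|^3|F_v| .
\]

\begin{lemma}\label{lem:variation}
A locally optimal lattice of dimension $d\ge2$ satisfies
\[
 \E XX^T=\frac Md I,\qquad \ell(L)\ge\frac{2(d+1)(d+2)}{d^2}\,M .
\]
\end{lemma}

\begin{proof}
Let $B$ be symmetric with trace zero. For small $t>0$ put
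$q_t(x)=|x|^2+t\ip{Bx}{x}$ and $M_t=\E\min_{z\in L}q_t(X-z)$. Local
optimality gives
\begin{equation}\label{eq:Mlower}
 M_t\ge M\det(I+tB)^{1/d}=M-\frac{t^2M}{2d}\tr B^2+O(t^3).
\end{equation}
Near $F_v$ write $x=v/2+y-rv/|v|$, with $y\perp v$ and $r\ge0$. Then
\[
 q_t(x)-q_t(x-v)=2t\ip{Bv}{y}-2r\bigl(|v|+O(t)\bigr).
\]
The integral of its positive part over $r\ge0$ is
$t^2\ip{Bv}{y}_+^2/|v|+O(t^3)$. Over compact subsets of the relative
interiors of the facets, the layers on which it is positive are disjoint
and lie in $V$ when $t$ is small. Use $z=v$ on these layers and $z=0$
elsewhere. Exhausting the facets and using the symmetry $y\mapsto-y$, we
obtain
\begin{equation}\label{eq:Mupper}
 M_t\le M+t\,\E\ip{BX}{X}
 -\frac{t^2}{2|V|}\sum_v\frac1{|v|}\int_{F_v}\ip{Bv}{y}^2+o(t^2).
\end{equation}
The first-order terms of \eqref{eq:Mlower} and \eqref{eq:Mupper}, for
$B$ and $-B$, give $\E\ip{BX}{X}=0$. This is the first assertion. The
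second-order terms give
\[
 \frac1{|V|}\sum_v\frac1{|v|}\int_{F_v}\ip{Bv}{y}^2\le\frac Md\tr B^2 .
\]
Sum over an orthonormal basis of the $(d-1)(d+2)/2$-dimensional space of
such $B$. Since $y\perp v$, the squares $\ip{Bv}{y}^2$ sum to
$|v|^2|y|^2/2$. Hence
\[
 \frac1{2d|V|}\sum_v|v|\int_{F_v}|y|^2\le\frac{(d-1)(d+2)}{2d^2}\,M .
\]
The divergence theorem for the field $|x|^2x$ shows that the same
average of $|x|^2=|v|^2/4+|y|^2$ equals $(d+2)M/d$. Subtraction gives
the second assertion.
\end{proof}

Call a lattice \emph{generic} if its Delaunay subdivision is a
triangulation. Generic lattices are dense, by Voronoi's reduction theory
\cite{Sch09}. The quantities $G$, $\E XX^T$, and $\ell(L)$ depend
continuously on $L$. For the last one, note that $d|V|\ell(L)/4$ is the
integral of the cube of the support function of $V$ against its surface
area measure. Lemma~\ref{lem:variation} and a small perturbation
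therefore reduce Theorem~\ref{thm:lattice} to the following statement.

\begin{proposition}\label{prop:main}
Along any sequence of generic lattices with $d\to\infty$ and
\begin{equation}\label{eq:hyp}
 M=1,\qquad \frac1{2d}I\preceq\E XX^T\preceq\frac2dI,\qquad \ell(L)\ge2,
\end{equation}
one has $\limsup G(L)\le1/(2\pi e)$.
\end{proposition}

We assume \eqref{eq:hyp} for the rest of the section, and put
$u(x)=\dist(x,L)^2$. For every point $z$, averaging
$\dist(z,L)\le\dist(x,L)+\dist(z-x,L)$ over $x\in\R^d/L$ gives
\begin{equation}\label{eq:radius}
 u\le4M=4 .
\end{equation}
This argument is from \cite{GMR05}. For a nonzero dual vector $\xi$, the
variable $\ip{\xi}{X}$ is uniform modulo one. Thus
$\E\ip{\xi}{X}^2\ge1/12$, and $|\xi|^2\ge d/24$. Since
$\E|\nabla u(X)|^2=4$, Fourier expansion on $\R^d/L$ gives
\begin{equation}\label{eq:shell}
 \E(u(X)-1)^2\le C/d .
\end{equation}

\subsection{Averages over Delaunay simplices}

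Let $S$ be a Delaunay simplex with vertices $a_0,\dots,a_k$. Write $b$
for its centroid, $c$ for its circumcenter, and $S_i$ for the facet
opposite $a_i$. Define the barycentric coordinates $\beta_i$ by
\[
 c=\sum_i\beta_ia_i,\qquad\sum_i\beta_i=1 .
\]
They may be negative. The dual Voronoi face $F_S$ has dimension $d-k$,
and its affine hull passes through $c$ orthogonally to $S$. For
$x\in F_S$ put $e_i=x-a_i$, so that $|e_i|^2=u(x)\le4$. In particular,
$|x-c|\le2$ and $S$ has diameter at most four.

For a function $f(S,x)$ invariant under simultaneous translation by $L$,
define
\[
 \E_kf=\frac1{\binom dk|V|}\sum_{\substack{S\bmod L\\ \dim S=k}}
       |S|\int_{F_S}f(S,x)\,dx .
\]
Thus $\E_0$ is the uniform average over $V$.

\begin{lemma}\label{lem:transfer}
If $1\le k\le d$ and $f$ is Lipschitz in $x$, then
\begin{equation}\label{eq:transfer}
 \E_k\sum_i\beta_if(S_i,x)
 =\E_{k-1}\left[f+\frac{\ip{x-c}{\nabla_xf}}{d-k+1}\right].
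\end{equation}
In particular, every $\E_k$ is a probability average.
\end{lemma}

\begin{proof}
Let $T$ be a Delaunay simplex of dimension $k-1$. The facets of $F_T$
are the faces $F_S$ for which $T=S_i$ for some $i$. The outward normal
$n$ at $F_S$ is the unit vector parallel to $S$, orthogonal to $T$, and
pointing toward $a_i$. Let $\eta$ be the height of $a_i$ above $T$.
For $x\in F_S$,
\[
 \ip{x-c(T)}{n}=\ip{c(S)-c(T)}{n}=\beta_i\eta,\qquad \eta|T|=k|S| .
\]
The divergence theorem on $F_T$ for the field $(x-c(T))f(T,x)$ gives
\[
 |T|\int_{F_T}\bigl[(d-k+1)f+\ip{x-c(T)}{\nabla_xf}\bigr]
 =k\sum_{S\supset T}\beta_i|S|\int_{F_S}f(T,x).
\]
Sum over $T$ and use $(d-k+1)\binom d{k-1}=k\binom dk$. The last
assertion is the case $f=1$.
\end{proof}

For $k\ge1$, let $\ell=\ell(S)$ be the mean of the squared edge lengths
of $S$. Then $\E_1\ell=\ell(L)$. Put
\[
 \Delta=|b-c|^2,\qquad r_i=\sum_j|a_i-a_j|^2 .
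\]
For every point $z$, the mean of $|z-a_i|^2$ over the vertices is
$|z-b|^2+k\ell/(2k+2)$. In particular,
\begin{equation}\label{eq:inertia}
 u(x)=|x-b|^2+\frac{k}{2(k+1)}\,\ell\qquad(x\in F_S).
\end{equation}

\begin{lemma}\label{lem:simplex}
For a Delaunay simplex of dimension $k\ge2$,
\begin{gather}
 \sum_i\beta_i\ell(S_i)=\ell-\frac{4(k+1)}{k(k-1)}\,\Delta,
   \label{eq:monotone}\\
 |r_i-k\ell|\le Ck\sqrt\Delta,\qquad
 |\ell(S_i)-\ell|\le C\sqrt\Delta,\qquad
 |\beta_i|\le k!\,.\label{eq:bounds}
\end{gather}
\end{lemma}

\begin{proof}
The squared circumradius is $\varrho^2=\Delta+k\ell/(2k+2)$. Summing
$|a_i-a_j|^2=2\varrho^2-2\ip{a_i-c}{a_j-c}$ over $j$ gives
\[
 r_i-k\ell=2(k+1)\ip{a_i-b}{c-b}.
\]
Deleting the edges at $a_i$ gives
$\ell(S_i)=\ell-(r_i-k\ell)/\binom k2$. These two identities imply
\eqref{eq:monotone} and the first two bounds.

Let $\Lambda$ be the lattice of rank $k$ generated by the edges of $S$,
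and let $W$ be its Voronoi cell. Then $|W|=k!\,|S|$. Each $a_j$ is a
nearest point of $a_0+\Lambda$ to any $x\in F_S$, and hence to the
projection $c$ of $x$. Thus $c-a_j\in W$ for every $j$. The simplex with
vertices $0$ and $c-a_j$, $j\ne i$, lies in $W$ and has volume
$|\beta_i||S|$. This proves the last bound.
\end{proof}

\subsection{Regularity of a typical simplex}

Put $N=\lfloor\sqrt d\rfloor$ and $K=\lfloor(\log d)^{2/3}\rfloor$.

\begin{lemma}\label{lem:defect}
For $1\le k\le N$,
\[
 \E_k(u-1)^2\le Cd^{-1/2},\qquad \E_k|x-b|^2\le\frac Ck .
\]
Moreover,
\begin{equation}\label{eq:defect}
 \sum_{k=2}^N\frac{\E_k\Delta}{k}\le Cd^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:transfer} to $f=u$ and $f=(u-1)^2$. These functions do
not depend on the simplex, so each step changes their averages by at
most $C/d$. Together with \eqref{eq:shell}, this gives the first
inequality and $\E_ku\le1+Ck/d$.

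By \eqref{eq:transfer} and \eqref{eq:monotone},
\[
 \E_k\ell-\E_{k-1}\ell=\frac{4(k+1)}{k(k-1)}\,\E_k\Delta\ge0
 \qquad(k\ge2).
\]
Hence $\E_k\ell\ge\ell(L)\ge2$, and \eqref{eq:inertia} gives
\[
 \E_k|x-b|^2\le\frac1{k+1}+\frac{Ck}{d}\le\frac Ck .
\]
The same identity gives $\E_N\ell\le2(1+1/N)\E_Nu\le2+Cd^{-1/2}$.
Summing the increments proves \eqref{eq:defect}.
\end{proof}

The next lemma shows that $\ell$ is concentrated. The precise exponent
is unimportant, but we will need the bound to be $o(1/\log d)$.

\begin{lemma}\label{lem:concentration}
For $1\le k\le K$, one has $\E_k(\ell-2)^2\le C(\log d)^{-4/3}$.
\end{lemma}

\begin{proof}
We first treat $k=K$. Put $w(S,x)=\av_{y\in S}|x-y|^4$. Apply the
divergence theorem on $S$ to the field $(y-c)|x-y|^4$. For $x\in F_S$,
the vector $x-c$ is orthogonal to $S$, and the result is
\[
 \sum_i\beta_iw(S_i,x)=w(S,x)+\frac4k\av_{y\in S}|x-y|^2|y-c|^2 .
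\]
Orthogonality also gives $\ip{x-c}{\nabla_xw}\ge0$. By
\eqref{eq:transfer},
\begin{equation}\label{eq:wstep}
 \E_{k-1}w\le\E_kw+\frac4k\,\E_k\av_{y\in S}|x-y|^2|y-c|^2 .
\end{equation}
The standard formula for the second moment of a simplex gives
\[
 \av_{y\in S}|y-b|^2=\frac{\sum_i|a_i-b|^2}{(k+1)(k+2)}\le\frac4k .
\]
By Borell's lemma, the $L^4$ and $L^2$ averages of a norm over a convex
body differ by at most an absolute factor \cite[\S2.4]{BGVV14}. Thus
$\av_{y\in S}|y-b|^4\le C/k^2$. Since $|x-y|\le2$,
\[
 |x-y|^2|y-c|^2\le8\Delta+4|x-b|^2|y-b|^2+4|y-b|^4 .
\]
By Lemma~\ref{lem:defect}, the last term of \eqref{eq:wstep} is
therefore at most $C(k^{-3}+\E_k\Delta/k)$ for $k\le N$. Also
$\E_Nw\le4\,\E_N\av_{y\in S}|x-y|^2\le C/N$. Sum \eqref{eq:wstep} from
$K+1$ to $N$, and use \eqref{eq:defect} and Jensen's inequality:
\[
 \E_K|x-b|^4\le\E_Kw\le C(K^{-2}+d^{-1/2}).
\]
Now \eqref{eq:inertia} and the concentration of $u$ give
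$\E_K(\ell-2)^2\le CK^{-2}$.

For $2\le k\le K$, apply \eqref{eq:transfer} to $(\ell-2)^2$. Since
$\ell\le16$, the bounds \eqref{eq:bounds} and \eqref{eq:defect} give
\[
 \bigl|\E_{k-1}(\ell-2)^2-\E_k(\ell-2)^2\bigr|
 \le C(k+1)!\;\E_k\sqrt\Delta\le C(k+2)!\,d^{-1/4}.
\]
As $(K+3)!=d^{o(1)}$, the sum of these errors is at most $d^{-1/5}$ for
large $d$.
\end{proof}

\begin{lemma}\label{lem:regular}
For each fixed $k\ge2$,
\[
 \E_k\sum_i\Bigl|\beta_i-\frac1{k+1}\Bigr|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Put $\epsilon_{ij}=|a_i-a_j|^2-2$ for $i\ne j$, and $\epsilon_{ii}=0$.
The row sums are
\[
 \rho_i=\sum_j\epsilon_{ij}=(r_i-k\ell)+k(\ell-2).
\]
By \eqref{eq:bounds}, \eqref{eq:defect}, and
Lemma~\ref{lem:concentration}, $\E_k\sum_i|\rho_i|\to0$. Define
\[
 P(S)=\sum_i\rho_i^2+\sum_{i<j}\epsilon_{ij}^2 .
\]
Deleting the vertex $a_l$ replaces each remaining $\rho_i$ by
$\rho_i-\epsilon_{il}$. The terms $\epsilon_{il}^2$ cancel, leaving
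\[
 P(S_l)=P(S)-\rho_l^2-2\sum_i\rho_i\epsilon_{il}.
\]
The $\beta_l$, $\rho_i$, and $\epsilon_{il}$ are bounded in terms of
$k$. Thus \eqref{eq:transfer} gives $\E_kP=\E_{k-1}P+o(1)$. Since
$\E_1P=3\,\E_1(\ell-2)^2\to0$, induction gives $\E_kP\to0$.

All squared edge lengths therefore tend to two in probability. The
$\beta_i$ are continuous functions of the edge lengths near the regular
simplex, where they equal $1/(k+1)$. They are also bounded by $k!$, and
the assertion follows.
\end{proof}

\subsection{Approximate Gaussian integration by parts}\label{sec:stein}

Let $\Phi:\R^d\to\R^d$ be smooth, odd, and $A$-Lipschitz. Apply the
divergence theorem on $V$ and pair $F_v$ with $F_{-v}=F_v-v$. This gives
the exact formula
\begin{equation}\label{eq:pair}
 \frac1d\,\E\dv\Phi(X)
 =\E_1\frac{\ip{\Phi(e_0)-\Phi(e_1)}{e_0-e_1}}{\ell},
 \qquad \ell=|e_0-e_1|^2 .
\end{equation}
The quotient is bounded in absolute value by $A$.

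\begin{lemma}\label{lem:stein}
For fixed $A$, uniformly over such maps $\Phi$,
\[
 \frac1d\,\E\dv\Phi(X)=\E\ip{\Phi(X)}{X}+o(1).
\]
\end{lemma}

\begin{proof}
For a simplex of dimension $k\ge1$, put
\[
 g(S,x)=\frac1{k(k+1)}\sum_{i\ne j}\ip{\Phi(e_i)}{e_j}.
\]
On $F_S$ we have $|\Phi(e_i)|\le2A$, so $|g|\le4A$ and
$|\nabla_xg|\le4A$. For $k\ge2$, the uniform mean of the $g(S_i,x)$ is
$g(S,x)$. Lemmas~\ref{lem:transfer} and~\ref{lem:regular} therefore give
$\E_1g=\E_kg+o(1)$ for each fixed $k$. Since
$\sum_je_j=(k+1)(x-b)$,
\[
 |g|\le4A|x-b|+\frac{4A}{k}.
\]
Thus $|\E_kg|\le CA/\sqrt k$ by Lemma~\ref{lem:defect}. Letting first
$d$ and then $k$ tend to infinity shows that $\E_1g\to0$.

Replacing the denominator in \eqref{eq:pair} by two changes the average
by at most $A\,\E_1|\ell-2|=o(1)$. The new integrand is
\[
 \tfrac12\ip{\Phi(e_0)}{e_0}+\tfrac12\ip{\Phi(e_1)}{e_1}-g .
\]
For an edge, $\beta_0=\beta_1=1/2$. By \eqref{eq:transfer} with $k=1$,
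the first two terms have total average $\E\ip{\Phi(X)}{X}+O(A/d)$.
\end{proof}

\subsection{Completion of the volume estimate}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $s>0$ let $Y_s=X+\sqrt{s/d}\,Z$. Its density $f_s$ is smooth and
even, and it is log-concave by Pr\'ekopa's theorem. Put
$\psi=-\nabla\log f_s$. The derivative of $\psi$ at $y$ is
\[
 \frac dsI-\frac{d^2}{s^2}\operatorname{Cov}(X\mid Y_s=y),
\]
so it lies between $0$ and $(d/s)I$. Define
\[
 j(s)=\frac{J(Y_s)}{d^2},\qquad
 \Phi_s(x)=\frac1d\,\E\,\psi\bigl(x+\sqrt{s/d}\,Z\bigr).
\]
The map $\Phi_s$ is odd and $1/s$-Lipschitz. Integration by parts gives
$J(Y_s)=\E|\psi(Y_s)|^2=\E\dv\psi(Y_s)$ and $\E\ip{\psi(Y_s)}{Y_s}=d$.
With Jensen's inequality and Gaussian integration by parts in $Z$, these
imply
\begin{equation}\label{eq:score}
 \frac1d\,\E\dv\Phi_s(X)=j(s),\qquad
 \E|\Phi_s(X)|^2\le j(s),\qquad
 \E\ip{\Phi_s(X)}{X}=1-sj(s).
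\end{equation}
For fixed $s$, Lemma~\ref{lem:stein} now gives $j(s)=1/(1+s)+o(1)$.
By Stam's inequality,
\begin{equation}\label{eq:hlower}
 \frac1d\,h(Y_s)\ge\frac12\log\frac{2\pi e}{d}-o(1).
\end{equation}

It remains to remove the noise. Let $\eta$ be the probability under
$\E_1$ that $\ell<1$. Lemma~\ref{lem:concentration} gives
$\eta\le C(\log d)^{-4/3}$. For any $t>0$, apply \eqref{eq:pair} to
$\Phi_t$. The quotient is at most $1/t$ when $\ell<1$, and at most
$|\Phi_t(e_0)|+|\Phi_t(e_1)|$ otherwise. By \eqref{eq:transfer} with
$k=1$ and \eqref{eq:score},
\[
 j(t)\le\frac\eta t+2\,\E|\Phi_t(X)|+\frac4{dt}
     \le2\sqrt{j(t)}+\frac{\eta+4/d}{t}.
\]
Hence $j(t)\le4+2(\eta+4/d)/t$. Put $s_0=d^{-2}$. De Bruijn's identity
gives
\begin{equation}\label{eq:hmiddle}
 \frac{h(Y_s)-h(Y_{s_0})}{d}=\frac12\int_{s_0}^sj(t)\,dt
 \le2s+\Bigl(\eta+\frac4d\Bigr)\log(sd^2)=2s+o(1).
\end{equation}

Let $\|\cdot\|_V$ be the norm with unit ball $V$. The lower covariance
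bound in \eqref{eq:hyp} shows that the support function of $V$ is at
least $(2d)^{-1/2}$ on unit vectors. Thus $\|y\|_V\le\sqrt{2d}\,|y|$, and
$\E\|Y_{s_0}\|_V\le1+\sqrt{2/d}$. Gibbs' inequality for the probability
density $d^de^{-d\|y\|_V}/(d!\,|V|)$ gives
\begin{equation}\label{eq:hupper}
 h(Y_{s_0})\le\log|V|+\log\frac{d!}{d^d}+d+\sqrt{2d}=\log|V|+o(d).
\end{equation}
Combining \eqref{eq:hlower}, \eqref{eq:hmiddle}, and \eqref{eq:hupper},
we find
\[
 G(L)=\frac1{d\,|V|^{2/d}}\le\frac{e^{4s+o(1)}}{2\pi e}.
\]
Since $s>0$ is arbitrary, this proves the proposition, and with it
Theorem~\ref{thm:lattice} and Theorem~A.
\end{proof}

\section{Locally optimal codebooks for a Gaussian source}\label{sec:gauss}

In this section $X$ has the standard Gaussian law $\gamma$ on $\R^d$,
with density $\varphi$. Let $V_p$ be the Voronoi cell of a codeword $p$,
and put
\[
 Q=Q(X),\qquad u(x)=\dist(x,\mathcal C)^2,\qquad
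 R_p=\frac1d\log\frac1{\gamma(V_p)} .
\]
Since $H(Q)=d\,\E R_Q$, the next theorem implies Theorem~B.

\begin{theorem}\label{thm:gauss}
Fix $R>0$. Along any sequence of locally optimal codebooks with
$d\to\infty$ and $|\mathcal C|\le e^{Rd}$,
\[
 \E\Bigl|R_Q-\frac12\log\frac1D\Bigr|\longrightarrow0 .
\]
\end{theorem}

A locally optimal codebook with one word is $\{0\}$, so we may assume
$|\mathcal C|\ge2$. Shannon's converse gives $D\ge e^{-2R}$. The
function $\sqrt u$ is $1$-Lipschitz, so the Gaussian Poincar\'e
inequality gives $\Var\sqrt{u(X)}\le1$. It follows that
\begin{equation}\label{eq:uconc}
 \E\bigl|u(X)/d-D\bigr|\to0 .
\end{equation}

\subsection{An upper bound for the boundary area}

If $V_p$ and $V_q$ share a facet $F_{pq}$, put $\lambda=|p-q|$ on that
facet. Summing over ordered pairs, define
\[
 \mathcal B(f)=\sum_{p,q}\int_{F_{pq}}f\varphi .
\]
Thus $\mathcal B(1)$ is the sum of the Gaussian perimeters of the cells.

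\begin{lemma}\label{lem:areaupper}
One has $D\le1$ and $\mathcal B(1)^2/d\le2(1/D-1)+o(1)$.
\end{lemma}

\begin{proof}
Move one codeword $p$ to $p+t\xi$, where $|\xi|=1$. At signed distance
$r$ from $x_0\in F_{pq}$, in the direction of $q-p$,
\[
 |x-p-t\xi|^2-|x-q|^2=2r\lambda-2t\ip{\xi}{x_0-p}+O(t^2+t|r|).
\]
Keep the old assignment of points to codewords, except in the layer
between $r=0$ and the zero of this expression. As in
Lemma~\ref{lem:variation}, the change in $\E u(X)$ is at most
\[
 -2t\int_{V_p}\ip{\xi}{x-p}\,d\gamma+t^2\gamma(V_p)
 -t^2\sum_q\int_{F_{pq}}\frac{\ip{\xi}{x-p}^2}{\lambda}\,\varphi+o(t^2).
\]
Local optimality shows that $p$ is the Gaussian centroid of $V_p$ and
that the coefficient of $t^2$ is nonnegative. Summing over an orthonormal
basis of vectors $\xi$ and over $p$ gives
\begin{equation}\label{eq:stable}
 \mathcal B(u/\lambda)\le d .
\end{equation}

The divergence theorem on each $V_p$, for the field $f(u)(x-p)\varphi$,
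gives
\begin{equation}\label{eq:gaussdiv}
 \tfrac12\mathcal B\bigl(\lambda f(u)\bigr)
 =\E\bigl[(d-\ip{X}{X-Q})f(u)+2uf'(u)\bigr].
\end{equation}
By the centroid condition, $\E\ip{X}{X-Q}=dD$. The case $f=1$ therefore
gives $\mathcal B(\lambda)=2d(1-D)$, and in particular $D\le1$.

Fix $0<\delta<1$, put $u_0=(1-\delta)dD$, and take
$f(u)=(1/u-1/u_0)_+$. For $d\ge3$, the singularities at the codewords
contribute no flux. A ball of radius $\sqrt{\tau d}$ has Gaussian measure
at most $(e\tau)^{d/2}$, so
\[
 \PP\{u\le\tau d\}\le e^{Rd}(e\tau)^{d/2}.
\]
Hence $\E u^{-4}\le C_Rd^{-4}$ for $d\ge9$. Since $f'\le0$,
\eqref{eq:gaussdiv} and H\"older's inequality give
\[
 \mathcal B\bigl(\lambda f(u)\bigr)
 \le2\,\E\bigl[(d+\sqrt d\,|X|)\,u^{-1}\mathbf 1_{u<u_0}\bigr]
 \le C_R\,\PP\{u<u_0\}^{1/2}.
\]
This tends to zero by \eqref{eq:uconc}. As $1/u\le1/u_0+f(u)$, we obtain
\[
 \mathcal B(\lambda/u)\le\frac{2(1-D)}{(1-\delta)D}+o(1).
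\]
Finally, $\mathcal B(1)^2\le\mathcal B(u/\lambda)\,\mathcal B(\lambda/u)$.
Use \eqref{eq:stable} and let $\delta\to0$.
\end{proof}

\subsection{A lower bound from the multi-bubble theorem}

Milman and Neeman proved the following \cite{MN22}. Let $2\le m\le n+1$.
Among partitions of $\R^n$ into $m$ cells with prescribed positive
Gaussian measures, the total Gaussian perimeter is minimized by the
Voronoi cells of $m$ equidistant points, suitably translated.

Taking a product with a Euclidean space changes neither measures nor
perimeters, so their bound applies for every $m$ in every dimension. The
minimum is attained in $\R^m$ by cells of the form
\begin{equation}\label{eq:model}
 \Omega_i=\{z:z_i+\alpha_i\ge z_j+\alpha_j\text{ for all }j\}.
\end{equation}

\begin{lemma}\label{lem:arealower}
Let $\Lambda>0$ and $0<\delta<1$. For any partition of $\R^d$ into
$m\ge2$ polyhedra of positive Gaussian measures $v_i$, the sum of their
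Gaussian perimeters is at least
\[
 2\sum_iv_i\min\bigl\{\sqrt{\log(1/v_i)},\Lambda\bigr\}
 -2\delta\Lambda-C_\delta .
\]
\end{lemma}

\begin{proof}
It suffices to treat the cells \eqref{eq:model}. Let $z$ be standard
Gaussian in $\R^m$, and let $I$ be the index of its cell. Every outward
unit normal of $\Omega_i$ has $i$th coordinate $-1/\sqrt2$. By the
divergence theorem, the sum of the perimeters is $\sqrt2\,\E z_I$.

The indicator of $I=i$ increases with $z_i$, whereas $(z_i)_-$
decreases. These functions are negatively correlated, so
$\E(z_I)_-\le1$.

Choose $\theta$ with $\PP\{\max_j(z_j+\alpha_j)\le\theta\}=\delta$, and
let $T$ be the upper tail function of a standard Gaussian variable.
Independence gives $v_i\ge\delta\,T(\theta-\alpha_i)$. With probability
$1-\delta$ we have $z_I>\theta-\alpha_I$, and then
\[
 \frac{e^{-((z_I)_++1)^2/2}}{\sqrt{2\pi}}
 \le T\bigl((z_I)_+\bigr)\le\frac{v_I}{\delta}.
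\]
On this event $(z_I)_+\ge\sqrt{2\log(1/v_I)}-C_\delta$. Truncating at
$\sqrt2\Lambda$ and taking expectations proves the lemma.
\end{proof}

\subsection{The rate of a local minimum}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For $x\ge0$, counting codewords gives $\PP\{R_Q>R+x\}\le e^{-dx}$. The
variables $R_Q$ are therefore uniformly integrable. Pass to a
subsequence on which $D\to D_*\in[e^{-2R},1]$ and $R_Q$ converges in law
to a variable $R_*\in[0,R]$. It suffices to prove that $e^{2R_*}=1/D_*$
almost surely.

Let $\E_p$ and $h_p$ denote expectation and entropy conditional on
$Q=p$. Put $m_p=\E_p|X|^2/d$, and let $\mathcal N_p$ be the conditional
entropy power of $X$. The conditional density is $\varphi/\gamma(V_p)$
on $V_p$, so
\begin{equation}\label{eq:power}
 h_p(X)=\log\gamma(V_p)+\frac d2\log2\pi+\frac d2m_p,\qquad
 \frac1{\mathcal N_p}=e^{2R_p+1-m_p}.
\end{equation}
Concentration of $|X|^2/d$ gives $m_Q\to1$ in probability. Gaussians
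maximize entropy for a given second moment, so
$\mathcal N_p\le\E_pu/d$. With \eqref{eq:uconc}, this shows that
\begin{equation}\label{eq:converse}
 e^{2R_*}\ge1/D_*\qquad\text{almost surely}.
\end{equation}

Fix $0<t<1$ and put
\[
 Y=\sqrt{1-t}\,X+\sqrt t\,Z,\qquad
 v_p(y)=\PP\{Q=p\mid Y=y\},\qquad
 \iota=\log\frac1{v_Q(Y)} .
\]
Given $Y$, the vector $X$ is Gaussian with covariance $tI$. Its
conditional density averages to $\varphi$, so $\mathcal B(1)$ is the mean
of the conditional sums of perimeters. Rescale each conditional law by
$t^{-1/2}$ and apply Lemma~\ref{lem:arealower} with $\Lambda=\sqrt{Rd}$:
\[
 \sqrt{t/d}\;\mathcal B(1)
 \ge2\,\E\min\bigl\{\sqrt{\iota/d},\sqrt R\bigr\}-2\delta\sqrt R-o(1).
\]
Since $\delta$ is arbitrary, Lemma~\ref{lem:areaupper} gives
\begin{equation}\label{eq:iotaupper}
 \limsup\E\min\bigl\{\sqrt{\iota/d},\sqrt R\bigr\}
 \le\sqrt{\frac t2\Bigl(\frac1{D_*}-1\Bigr)} .
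\end{equation}

We next bound $\iota$ from below. Given $Q=p$, the density of $Y$ is
$v_p\varphi/\gamma(V_p)$. Hence
\[
 h_p(Y)=\E_p\iota+\log\gamma(V_p)+\frac d2\log2\pi
        +\frac d2\bigl((1-t)m_p+t\bigr).
\]
Subtract the first formula of \eqref{eq:power} and use the entropy power
inequality:
\begin{equation}\label{eq:iotalower}
 \frac2d\,\E_p\iota\ge\log\Bigl(1-t+\frac t{\mathcal N_p}\Bigr)+t(m_p-1).
\end{equation}

The variable $\sqrt\iota$ is concentrated under $\E_p$. Indeed, $v_p(y)$
is the Gaussian measure of the convex set
$(V_p-\sqrt{1-t}\,y)/\sqrt t$. If $\bar z$ is the Gaussian centroid of
this set, then
\[
 \nabla\log v_p=\sqrt{\frac{1-t}{t}}\;\bar z,\qquad
 |\bar z|^2\le2\log\frac1{v_p}.
\]
The inequality follows from Jensen's inequality for $e^{\ip{\bar z}{z}}$
on the set. Thus $\sqrt{\log(1/v_p)}$ is $(2t)^{-1/2}$-Lipschitz.
Moreover, $v_p$ is log-concave by Pr\'ekopa's theorem. The
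Brascamp--Lieb variance inequality \cite{BL76} gives Poincar\'e constant
at most one for any probability measure with a log-concave density
relative to $\gamma$. The conditional variance of $\sqrt\iota$ is
therefore at most $1/(2t)$, and
\[
 \sqrt{\iota/d}-\sqrt{\E_Q\iota/d}\longrightarrow0
 \qquad\text{in probability}.
\]

Insert \eqref{eq:iotalower} and \eqref{eq:power} into
\eqref{eq:iotaupper} and pass to the limit. The truncation has no effect,
because $\frac12\log(1-t+te^{2R_*})\le R$. We obtain
\[
 \E\sqrt{\log\bigl(1+t(e^{2R_*}-1)\bigr)}
 \le\sqrt{t\Bigl(\frac1{D_*}-1\Bigr)} .
\]
Divide by $\sqrt t$ and let $t\to0$. Since $R_*$ is bounded,
\[
 \E\sqrt{e^{2R_*}-1}\le\sqrt{1/D_*-1}.
\]
Together with \eqref{eq:converse}, this forces $e^{2R_*}=1/D_*$ almost
surely.
\end{proof}

\end{document}
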